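# Exact D-Terms in the Contact Interaction: From the σ Meson to the Three-Quark Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the contact-interaction model of QCD, the chiral-limit D-terms of the dressed quark, pion and σ meson have been observed to freeze at $-1/3$, $-1$ and $-7/3$. A dilaton reading of this pattern, together with $M_N\simeq3M_q$, has led to the estimate $D_N\sim-3$. We obtain the three D-terms in closed form for every coupling, current-quark mass and positive proper-time regulator, in both phases. The formulas prove the sharp bounds $-7/3\le D_\sigma<1/3$, which confirms a conjectured lower bound and disproves a conjectured upper one. They also show that the frozen values do not depend on the spacetime dimension, whereas the dilaton predictions do. We then solve the three-quark problem in the zero-range limit $M_N\to3M_q$. Binding leaves a finite, universal term that the dilaton estimate omits: $D_N=-2$ at the quark–diquark threshold and $D_N=-2.022$ at unitarity.

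*1. Introduction* — Light hadrons owe most of their mass to dynamical chiral symmetry breaking, which also produces a nearly massless pion and a massive scalar partner, the σ [1]. The energy–momentum tensor probes this mechanism directly. Among its forward form factors, mass and spin are fixed by Poincaré symmetry, but the D-term depends on the dynamics [2]. Few exact values are known, the best known being the soft-pion result $D_\pi=-1$ [3]. Much recent work therefore relies on scalar-meson exchange, through meson dominance [4], dilaton effective theory [5] or the tree-level linear sigma model [6].

Models with contact forces allow these ideas to be tested on composite states. Freese and Cloët [7] gave integral expressions for the quark and pion D-terms in the Nambu–Jona-Lasinio (NJL) model, without pseudovector mixing. They found the chiral limits $-1/3$ and $-1$, and treated the σ numerically. Reference [8] showed that $D_\pi=-1$ survives the mixing. Sultan *et al.* [9] reported $D_\sigma=-7/3$ in the chiral limit, and proposed the ranges $(-1,-1/3)$ for pseudoscalars and $(-7/3,-1/3)$ for scalars. Xing, Raya, Liu and Chang [10] then found that the three values stay frozen throughout the Nambu phase and jump at the critical coupling. They matched them to dilaton formulas and, assuming that the nucleon receives only the pole term, obtained $D_N\sim-3$ from $M_N\simeq3M_q$. This is close to lattice, dispersive and continuum results [11–13]. Quark–diquark model calculations have since appeared [14,15].

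Here we replace the numerical observations and the matching of Ref. [10] by an exact solution of the same model, valid also away from the chiral limit. We then compute the three-quark D-term in the limit $M_N\to3M_q$, without assuming pole dominance.

*2. Framework* — We use a Euclidean metric and write $M=M_q$. A spinless meson $h$ has momenta $P\pm Q/2$, each with square $p^2=-m_h^2$. Contracting the energy–momentum tensor with a complex null vector $n$ gives

$$\langle T_{nn}\rangle=2\nu^2A(Q^2)+\tfrac12q^2D(Q^2),\qquad \nu=n\cdot P,\quad q=n\cdot Q. \tag{1}$$

All terms proportional to $\delta_{\mu\nu}$ drop out, including the coupling to the contact vertex. The dressed quark vertex becomes $i(\gamma\cdot n)(n\cdot k)+q^2D_q(Q^2)/4M$. A D-term without an argument is taken at $Q^2=0$.

The rainbow-ladder amplitudes are the tree amplitudes of

$$\Gamma=\int\!\Big[\frac{(S-m)^2+\pi^2}{2G}+\frac{a_\mu^2}{2G_A}\Big]-\mathcal N\,{\rm Tr}\ln\big(\gamma\cdot\partial+S+i\gamma_5\pi+i\gamma\cdot a\,\gamma_5\big). \tag{2}$$

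Here $m$ is the current mass, $\mathcal N=N_cN_f$, and one isospin direction is kept. The vector–vector kernel of Refs. [8–10] has $G\propto\alpha_{\rm eff}$ and $G_A=G/2$. Vector fields mix with neither $T_{nn}$ nor the σ, by charge conjugation. Axial fields mix only with the antisymmetric part of $T_{\mu\nu}$ [7].

We use a symmetry-preserving regularization [16]. Scalar products in numerators are cancelled against denominators, and after Feynman parametrization

$$\int_l\frac1{(l^2+z)^j}=\frac1{(j-1)!}\int d\tau\,\tau^{j-1}w(\tau)e^{-\tau z}. \tag{3}$$

The weight is any nonzero integrable $w\ge0$ with compact support in $(0,\infty)$. References [8–10] take $w=(4\pi\tau)^{-2}$ between two cutoffs. Let $I_1$ be the $j=1$ integral at $z=M^2$, let $F(z)$ be the $j=2$ integral, and define

$$\{I(p^2),J(p^2)\}=\int_0^1\!dx\,\{1,(1-2x)^2\}\,F\big(M^2+x(1-x)p^2\big). \tag{4}$$

We write $I_0=I(0)$, so that $J(0)=I_0/3$ and $dI_1/dM^2=-I_0$.

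The gap equation reads

$$M\mu^2=\frac{m}{2\mathcal NG},\qquad \mu^2:=\frac1{2\mathcal NG}-2I_1 . \tag{5}$$

On the physical branch $\mu^2\ge0$. Before mixing, the inverse meson propagators are

$$\Pi_h=2\mathcal N\big[\mu^2+\rho\, I(p^2)\big],\qquad \rho=p^2+2(1+\zeta)M^2, \tag{6}$$

with $\zeta=+1$ for the σ and $\zeta=-1$ for the pion. From now on, $I$ and $I'=dI/dp^2$ without arguments are evaluated on the mass shell of the meson concerned, and $Z=I+\rho I'$. On shell $\rho\le0$, and $I'<0$, so

$$Z\ge I\ge I_0>0. \tag{7}$$

Finally, we define

$$\epsilon=\frac{\mu^2}{\mu^2+4M^2I_0}\in[0,1],\qquad \eta=8\mathcal NG_AM^2I . \tag{8}$$

For $m>0$, Eq. (5) gives $\epsilon=\partial\ln M/\partial\ln m$. For $m=0$, one has $\epsilon=0$ in the Nambu phase and $\epsilon=1$ in the Wigner phase. Only at the critical point is $\epsilon$ undefined. The parameter $\eta$ measures the pseudovector component of the pion.

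*3. Mesons across the phase transition* — Everywhere except at the critical point, the D-terms are

$$D_q=-\frac{1-\epsilon}{3}, \tag{9a}$$

$$D_\pi=-1+\frac{2\epsilon}{3}\,\frac{2Z-I-\eta^2I_0}{Z+\eta I}, \tag{9b}$$

$$D_\sigma=-1-\frac{4I}{3Z}+\frac{2\epsilon}{3Z}\Big[2Z+I-\frac{4M^2}{m_\sigma^2}(I-I_0)\Big]. \tag{9c}$$

The quark and the unmixed pion are the cases treated analytically in Ref. [7]. We derive all three formulas together, reducing triangles to bubbles as is customary for NJL parton distributions [17].

Put $k_\pm=k\pm Q/2$, $k_0=k-P$ and $\Delta_i=k_i^2+M^2$. The loop that mixes $T_{nn}$ with $S$ equals

$$8\mathcal NM\int_k\frac{(n\cdot k)^2}{\Delta_+\Delta_-}=2\mathcal NMq^2J(Q^2).$$

Multiplication by $-1/\Pi_\sigma(Q^2)$ gives the dressing $q^2D_q/4M$. Hence

$$D_q(Q^2)=-\frac{4M^2J(Q^2)}{\mu^2+(Q^2+4M^2)I(Q^2)}, \tag{10}$$

which yields Eq. (9a).

The meson triangles contain the numerator

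$$B=(M-i\gamma\cdot k_+)(\zeta M-i\gamma\cdot k_0)(M-i\gamma\cdot k_-).$$

The identities $2(\zeta M^2-k_0\cdot k_\pm)=\rho-\Delta_0-\Delta_\pm$ and $2(M^2+k_+\cdot k_-)=\Delta_++\Delta_--Q^2$ give

$$\begin{aligned}\tfrac12{\rm tr}[i\gamma\cdot n\,B]&=2(n\cdot k)(\rho-\Delta_0)-(\nu+\tfrac q2)\Delta_--(\nu-\tfrac q2)\Delta_+-(n\cdot k-\nu)Q^2,\\ \tfrac12{\rm tr}\,B&=M\big[2\rho+\zeta Q^2-2\Delta_0-(1+\zeta)(\Delta_++\Delta_-)\big].\end{aligned} \tag{11}$$

The tensor and scalar vertices follow by integrating $(n\cdot k)\,{\rm tr}[i\gamma\cdot n\,B]$ and ${\rm tr}\,B$ with the weight $-2\mathcal N/(\Delta_+\Delta_-\Delta_0)$. Since $n^2=0$, the factor $n\cdot k$ is simply replaced by its Feynman shift, $x_0\nu-(x_+-x_-)q/2$, where $x_0=1-x_+-x_-$. Define the integral over the simplex

$$C[f]=-\int dx_+dx_-\,f\,F'\big(M^2+x_0(1-x_0)p^2+x_+x_-Q^2\big).$$

We add the scalar vertex times $q^2D_q/4M$ to the tensor vertex and divide by $\Pi_h'=2\mathcal NZ$. This gives the unmixed form factors at all $Q^2$:

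$$\begin{aligned}ZA(Q^2)={}&I-2\rho\,C[x_0^2]-Q^2C[x_0(1-x_0)],\\ ZD(Q^2)={}&2J(Q^2)-I-(2\rho-Q^2)\,C[(x_+-x_-)^2]\\&+D_q(Q^2)\big\{2I(Q^2)+2(1+\zeta)I-(2\rho+\zeta Q^2)\,C[1]\big\}.\end{aligned} \tag{12}$$

Now let $H=-\int_0^1dx\,F'(M^2+x(1-x)p^2)$. At $Q^2=0$, symmetry under $x\to1-x$ gives

$$C[1]=H/2,\qquad C[x_0^2]=-I'/2,\qquad C[(x_+-x_-)^2]=H/6+I'/2.$$

Thus $A(0)=1$, as required, and

$$Z(D+1)=-\tfrac23(1+\zeta)I+\tfrac\epsilon3\big[2I_0+2(1+\zeta)I-\rho H\big]. \tag{13}$$

Integrating $\partial_x[(1-2x)F]$ over $[0,1]$ shows that $H=2(I-I_0)/m_h^2-4I'$. Substitution into Eq. (13) proves Eq. (9c), and Eq. (9b) for $\eta=0$.

It remains to include the mixing. The axial field of an on-shell pion is a gradient, $a_\mu=\partial_\mu\chi/2M$. The standard local chiral rotation [18] removes it from the determinant. In the rotated fields, and to second order in the pion, the action is the unmixed one plus

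$$\mathcal N\!\int\!\big[b(\partial\chi)^2+\mu^2(S/M)\chi^2-2\mu^2\pi\chi\big],\qquad b=\frac1{8\mathcal NG_AM^2}. \tag{14}$$

The linear field equations give $\chi=-\eta\pi$ and $\mu^2(1+\eta)=m_\pi^2I$. The normalization becomes $Z+b\eta^2=Z+\eta I$. The kinetic term of $\chi$ is minimally coupled, so it carries $D=-1$ and adds nothing to the right side of Eq. (13). The $S\chi^2$ vertex adds $D_q\mu^2\eta^2/2M^2=-\frac23\epsilon\eta^2I_0$. This completes Eq. (9b).

As a check, take the $s\bar s$ pseudoscalar of Ref. [9]. It has $(m,M,m_h)=(0.17,0.5331,0.7012)$ GeV, with cutoffs $0.905$ and $0.24$ GeV. Summing the Taylor series of Eq. (4) by hand gives $16\pi^2(I_0,I,Z)=(0.799,1.060,1.399)$, $\epsilon=0.266$ and $\eta=0.584$. Equation (9b) then returns $-0.871$, the published value. The pion value $-0.989$ is reproduced in the same way.

The freeze-out now follows directly. At $\epsilon=0$ the σ has $\rho=0$, so $Z=I$ and

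$$(D_q,D_\pi,D_\sigma)=(-1/3,\,-1,\,-7/3) \tag{15}$$

for every supercritical coupling and every regulator.

The formulas also bound the D-terms. Because $m_\sigma\ge2M$, the bracket in Eq. (9c) lies between $2Z+I_0$ and $2Z+I$. With Eq. (7), this gives

$$-\frac73\le D_\sigma<\frac13, \tag{16}$$

with equality exactly when $\epsilon=0$. Similarly, $D_\pi<1/3$ always, and $D_\pi\ge-1$ whenever $\eta\le1$. The last condition cannot be dropped, since $D_\pi+1\simeq\frac23\epsilon(1-\eta)$ near the chiral limit.

In the Wigner phase, $M=\eta=0$ and $\epsilon=1$, so

$$D_q=0,\qquad D_\pi=D_\sigma=\frac13-\frac{2I}{3Z}>-\frac13 . \tag{17}$$

The upper bound $-1/3$ proposed in Ref. [9] therefore fails throughout this phase and, by continuity, at small $m>0$. Here $Z/I=1+d\ln I/d\ln m_h^2$, and $I$ is a nonpolynomial entire function of $m_h^2$ with positive coefficients. As $G\to0$, the mass $m_h$ diverges, and so does $Z/I$. Thus the bound $+1/3$ is sharp.

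Near the critical point all masses are small, so $I/I_0\to1$, $Z/I_0\to1$ and $\eta\to0$. Equations (9) reduce to

$$(D_q,D_\pi,D_\sigma)=\Big(-\frac{1-\epsilon}3,\ -1+\frac{2\epsilon}3,\ -\frac73+2\epsilon\Big),\qquad \epsilon=\frac{m_\pi^2}{m_\sigma^2}. \tag{18}$$

The meson entries agree with the linear sigma model without the axial anomaly [6]. The two sides of the jump found in Ref. [10] are the endpoints of this segment, and the limit depends on the direction of approach. For example, at $G=G_c$ Eq. (5) gives $m\propto M^3$. Taking $m\to0$ then yields $\epsilon=1/3$ and the values $(-2/9,-7/9,-5/3)$.

Lastly, we can test the dilaton explanation. The spacetime dimension $d$ enters the quark and σ calculations only through $w$ and the normalization of the trace. With parity-symmetric spinors, $D_q=-1/3$ and $D_\sigma=-7/3$ therefore hold in any dimension, as does $m_\sigma=2M$. The dilaton formulas used in Ref. [10] give instead $-1/(d-1)$ and $-(d+3)/(d-1)$. The two agree only at $d=4$. The freeze-out is thus more general than the dilaton description: it comes from the cancellation of $I_0$ between the direct and scalar-channel terms in Eq. (12).

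*4. Three quarks at threshold* — The estimate $D_N=-3$ sets $M_N=3M$. To realize this limit, we remove the infrared cutoff, so that a three-quark threshold exists. We then tune the contact couplings in the diquark channels until a state with nucleon quantum numbers has binding momentum $\kappa\ll M$. As in the ladder Faddeev equation, pion exchange is omitted. Zero-range effective theory [19] then applies, with corrections that vanish as $\kappa\to0$.

We solve two cases. In the first, the third quark is bound to a shallow scalar diquark much more weakly than the diquark itself is bound. In the second, called unitarity, the scalar and axial diquarks both sit at mass $2M$. We find

$$D_N=9D_q+\begin{cases}1&\text{quark–diquark threshold},\\ 0.978&\text{unitarity}.\end{cases} \tag{19}$$

In the chiral limit, $9D_q=-3$ is precisely the pole term of Ref. [10]. The second term is the contribution assumed there to vanish.

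For a state with zero orbital angular momentum, only spin-singlet operators survive the spin average. Contact forces without derivatives contribute multiples of $\delta_{ij}$ to the stress. The leading traceless two-body operator has two derivatives and the pair density, whose dimension at resonance is four [20]. It thus has dimension six, against five for the one-body stress, and is suppressed by a power of $\kappa$. Three-body operators are suppressed further.

For spatial null $n$, we are left with the one-body stress [21],

$$T_{nn}=\sum_a\frac1{m_a}\Big[(n\cdot p_a)^2+\frac{q^2}{4}D_a\Big]e^{iQ\cdot r_a}.$$

Here $r_a$ is measured from the center of mass, and all products are Weyl ordered. The Breit-frame matrix element is $q^2D/4M_{\rm tot}$. Rotational invariance gives $\langle(Q\cdot r)^2(n\cdot p)^2\rangle=q^2\langle3(r\cdot p)^2-r^2p^2\rangle/15$, so

$$\frac{D}{M_{\rm tot}}=\sum_a\frac1{m_a}\Big[D_a-\frac2{15}\big\langle3(r_a\cdot p_a)^2-r_a^2p_a^2\big\rangle\Big]. \tag{20}$$

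The average is dimensionless, so it need not vanish with the binding energy.

We use two ordering rules. For a rotation generator, the Weyl-ordered square exceeds the operator square by $1/2$ for each plane rotated. For the three-dimensional dilatation generator, it is smaller than the operator square by $3/4$.

Consider first two bodies, with normalized wave function $\psi\propto e^{-\kappa r}/r$. Then $\|(r\partial_r+\frac32)\psi\|^2=\frac14$, so $\langle(r\cdot p)^2\rangle=-\frac12$ and $\langle(r\times p)^2\rangle=\frac32$. Equation (20) becomes

$$D=(m_1+m_2)\Big(\frac{D_1}{m_1}+\frac{D_2}{m_2}\Big)+\frac13\Big(\frac{m_1}{m_2}+\frac{m_2}{m_1}-1\Big). \tag{21}$$

For two quarks this is $4D_q+1/3$. The covariant calculation provides an independent check. Without the infrared cutoff, Eq. (9b) remains valid for $m_\pi<2M$. At threshold $Z$ diverges while $I$ stays finite, so $D_\pi\to-1+4\epsilon/3=4D_q+1/3$, in exact agreement.

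Applying Eq. (21) again, to a quark and such a diquark, gives $3D_q+\frac32(4D_q+\frac13)+\frac12=9D_q+1$. This is the first line of Eq. (19).

At unitarity, the color wave function is antisymmetric and the spin–flavor one is symmetric, so the spatial problem is that of three identical bosons. Let $x$ and $y$ be the mass-scaled pair and spectator Jacobi vectors, with $R^2=x^2+y^2$ and $\tan\beta=|x|/|y|$. The bound state is Efimov's [19,22]:

$$\psi\propto\frac{K_{is}(\kappa R)}{R^2}\sum_{i=1}^3\Phi(\beta_i),\qquad \Phi=\frac{g(\beta)}{\sin2\beta},\qquad g=\frac{\sinh s(\frac\pi2-\beta)}{\sinh\frac{\pi s}2}. \tag{22}$$

The three Jacobi sets are related by rotations of $(x,y)$ through $\theta=0,\pm2\pi/3$. The number $s=1.00624$ solves the boundary condition $s\cosh\frac{\pi s}2=\frac8{\sqrt3}\sinh\frac{\pi s}6$.

Individual averages diverge where two quarks meet. We exclude the regions $\beta_i<\delta$ and keep the $\delta^0$ term. This does not alter Eq. (20), whose $1/\delta$ term vanishes on averaging over the direction of the close pair.

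Integration by parts is legitimate for these finite parts. Near $x=0$, $\psi$ is $|x|^{-1}$ times a smooth function, plus a smooth remainder. The remainder is even in $x$ and vanishes at $x=0$ by the boundary condition, so it is $O(x^2)$. Surface terms quadratic in the singular part are fluxes of smooth fields times even powers of $|x|$, and contain only odd powers of $\delta$. The other surface terms carry at most two derivatives and are $O(\delta)$. Those at $R\to0$ vanish as $R^2$.

Away from the excluded regions, $\psi$ solves the free Schrödinger equation. The commutators of $p^2=p_x^2+p_y^2$ with $y^2(y\cdot p_y)$ and with $R^2\mathcal D$, where $\mathcal D=x\cdot p_x+y\cdot p_y$, therefore average to zero. With $X=\langle(y\cdot p_y)^2\rangle$, this gives

$$\langle y^2p_y^2\rangle=-2X,\qquad \langle R^2p^2\rangle=-2\langle\mathcal D^2\rangle. \tag{23}$$

A quark's distance from the center of mass is $2/3$ of its distance from the pair. Equation (20) thus reduces to $D_N=9D_q-\frac83X$.

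To find $X$, set $z=y+ix$ and $v=p_y+ip_x$. Then $z\cdot\bar v=\mathcal D+i\mathcal R$, where $\mathcal R$ generates the rotations in $\theta$. Define $U_1=|z\cdot v|^2$ and $U_2={\rm Re}(z^2\bar v^2)$. Averaging over the three Jacobi sets removes the harmonics $e^{\pm2i\theta}$ and $e^{\pm4i\theta}$, so

$$X=\tfrac14\langle\mathcal D^2\rangle+\tfrac18\langle U_1\rangle,\qquad \langle y^2p_y^2\rangle=\tfrac14\langle R^2p^2\rangle+\tfrac18\langle U_2\rangle. \tag{24}$$

For the total angular momentum $L={\rm Re}(\bar z\times v)$, Lagrange's identity gives

$$2L^2=(R^2p^2-\mathcal D^2)+\mathcal R^2+U_2-U_1. \tag{25}$$

The term in parentheses is the sum of the squares of the 15 rotation generators in six dimensions. The corresponding operator has eigenvalue $-(s^2+4)$ on $\psi$. The ordering rules therefore yield

$$\langle L^2\rangle=3,\qquad \langle R^2p^2-\mathcal D^2\rangle=\tfrac72-s^2,\qquad \langle\mathcal R^2\rangle=\lambda+\tfrac32,$$

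where $\lambda$ is the finite part of $\int(\partial_\theta\psi)^2$ for normalized $\psi$. Equations (23) and (24) give $3\langle\mathcal D^2\rangle=s^2-\frac72$ and $\langle U_2-U_1\rangle=6\langle\mathcal D^2\rangle-24X$. Equation (25) then becomes $24X=s^2+\lambda-8$, that is,

$$D_N=9D_q+\frac{8-s^2-\lambda}{9}. \tag{26}$$

Only $\lambda$ remains. Let $O(\theta)$ be the overlap of $\Phi$ with its rotation through $\theta$, in the measure $\sin^22\beta\,d\beta$, averaged over the directions of $x$ and $y$. After this average, a rotation multiplies the harmonic $\sin2j\beta/\sin2\beta$ by $\sin2j\theta/(j\sin2\theta)$ [23]. Since $g=\frac8\pi\sum_{j\ge1}j\sin(2j\beta)/(4j^2+s^2)$, we obtain

$$O(\theta)=\frac{2u(\theta)}{\sin2\theta},\qquad u=-\frac{\partial g}{\partial(s^2)},\qquad 0<\theta<\frac\pi2. \tag{27}$$

The function $O$ is even and $\pi$-periodic, and $O(0)=u'(0)$.

Different components in Eq. (22) are singular on disjoint sets. Each cross term in $\int(\partial_\theta\psi)^2$ therefore converges and equals $-O''(\pi/3)$. In a diagonal term, $(\partial_\theta\beta)^2=(\hat x\cdot\hat y)^2$ averages to $1/3$, and integration by parts gives

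$$\int_\delta^{\pi/2}\!\sin^22\beta\;\Phi'^2\,d\beta=\frac1\delta+g'(0)-(s^2+4)\,u'(0)+o(1).$$

Consequently,

$$\lambda=\frac{\frac13\big[g'(0)-(s^2+4)u'(0)\big]-2O''(\pi/3)}{u'(0)+2O(\pi/3)}. \tag{28}$$

Every quantity here is elementary. From $u''=s^2u-g$,

$$O''(\pi/3)=\tfrac4{\sqrt3}\Big[\big(s^2+\tfrac{20}3\big)u+\tfrac4{\sqrt3}u'-g\Big]_{\theta=\pi/3}.$$

At the origin, $g'=-1.09529$ and $u'=0.39571$. At $\pi/3$, $(g,u,u')=(0.23714,\,0.07373,\,-0.11369)$. These give $\lambda=-1.811$, and Eq. (26) yields the second line of Eq. (19). The result depends on neither $\kappa$ nor the three-body parameter.

*5. Conclusions* — Equations (9) give the quark, pion and σ D-terms of the rainbow-ladder contact interaction over the whole plane of coupling and current mass. They prove the freeze-out for every positive proper-time regulator, describe the Wigner phase, and resolve the jump at the critical point into a continuous family of limits. They also establish $-7/3$ as the minimum of $D_\sigma$ and replace the proposed upper bound $-1/3$ by the sharp value $+1/3$.

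For three quarks with $M_N\to3M_q$, the σ pole supplies exactly $-3$ in the chiral limit, and orbital motion cancels about a third of it. The totals are $D_N=-2$ and $D_N=-2.022$ in the two cases solved. The binding term in Eq. (26) is universal, so it applies equally to any Efimov trimer of identical bosons at unitarity.

These threshold values are not predictions for the physical nucleon, whose quarks are confined and relativistic and which carries a pion cloud. They show that $M_N\simeq3M_q$ and $m_\sigma=2M_q$ do not imply $D_N\simeq-3$, even with contact forces. Accounting for the lattice and dispersive values [11,12] needs dynamics beyond this limit. The meson cloud, to which Ref. [14] attributes a shortfall of the same sign, is a natural candidate.
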